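\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nd}{\mathcal{N}_d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\s}{\underline{s}}
\newcommand{\ray}{\mathcal{R}}
\newcommand{\pot}{\mathcal{T}}
\newcommand{\SV}{\operatorname{SV}}
\newcommand{\Conf}{\operatorname{Conf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title[Entire functions with escaping singular orbits]{Classification of entire functions\\with escaping singular orbits:\\a finite-dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
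We give a short proof of Bogdanov's classification of the functions $p\circ\exp$, with $p$ a polynomial, whose singular values escape on disjoint rays with prescribed external addresses and potentials. These functions are the zeros of a holomorphic map defined on an open part of the parameter space. One a priori bound and Rouch\'e's theorem reduce counting them to the case of large potentials, where the count is immediate. We need neither Teichm\"uller theory nor an assumption on clusters.

The count also corrects the uniqueness clause of the original theorem. With two or more singular values there is always more than one solution: there is exactly one of each of finitely many combinatorial types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{escaping set} of an entire function consists of the points whose orbits tend to $\infty$. For the functions in
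$$\nd:=\{p\circ\exp:\ p\text{ is a monic polynomial of degree }d\},$$
as for many others, it is made of curves called \emph{dynamic rays} \cite{SZ,RRRS}. A point on a ray has two coordinates. Its \emph{external address} $\s\in\mathbb{Z}^{\mathbb{N}}$ says which ray it lies on, and its \emph{potential} $t>t_{\s}$ says how fast it escapes (see Section~\ref{sec:escaping}). We ask how many functions in a given parameter space have singular values with prescribed coordinates.

\begin{defn}[Parameter space \cite{EL}]
The parameter space of $f_0\in\nd$ consists of the entire functions $\varphi\circ f_0\circ\psi$, where $\varphi$ and $\psi$ are quasiconformal homeomorphisms of $\C$. As in \cite{B2}, these functions are normalized by affine conjugation so that they lie in $\nd$.
\end{defn}

For $d=1$ the question was answered by F\"orster and Schleicher \cite{FS}; see also \cite{FRS}. Bogdanov \cite[Theorem~1.4]{B2} treated general $d$ by Thurston iteration on an infinite-dimensional Teichm\"uller space, using the theory of infinite-legged spiders from \cite{B1}. He assumed that there are only finitely many non-trivial \emph{clusters}, that is, groups of post-singular points sharing their potential and the first entry of their address. That assumption is removed in \cite{B3}. Periodic addresses, which we do not consider, are the subject of \cite{B4}, and \cite{B5} extends the iteration to other families.

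Let $f_0$ have $m$ singular values. Sending a function to the list of its singular values makes the parameter space a finite covering of the space of configurations of $m$ points (Lemma~\ref{lmm:covering}). Denote its degree by $D$. If the singular values of $g$ escape on disjoint rays, we can slide them along these rays towards $\infty$ and see on which of the $D$ sheets we arrive. We call this sheet the \emph{type} of $g$ (Definition~\ref{defn:type}). It plays the role that the critical portrait plays for polynomials \cite{BFH}.

\begin{thm}[Classification Theorem]
\label{thm:main}
Let $f_0\in\nd$ have singular values $v_1^0,\dots,v_m^0$. Let $\s_1,\dots,\s_m$ be exponentially bounded, non-(pre-)periodic and non-overlapping external addresses, and let $T_i>t_{\s_i}$. Call $g=\varphi\circ f_0\circ\psi\in\nd$ a \emph{solution} if each $\varphi(v_i^0)$ escapes on rays with external address $\s_i$ and potential $T_i$.
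\begin{enumerate}
\item Solutions exist, and there is exactly one of each of the $D$ types.
\item No two of these $D$ solutions are affinely conjugate. We have $D=1$ if and only if $m=1$.
\item Conversely, every function in the parameter space of $f_0$ whose singular values escape on disjoint rays is a solution for some such addresses and potentials.
\end{enumerate}
\end{thm}

This contains the existence statement and the converse in \cite[Theorem~1.4]{B2} and \cite[Theorem~1.1]{B3}. Those theorems also assert that the solution is unique, with no mention of a type. By (1) and (2), \emph{that assertion is true for $m=1$ and false for every $m\geq2$}, even up to affine conjugation. Item (1) is the correct form of it.

\begin{remark}
The failure is already visible for $g(z)=e^{2z}+be^z+c$ with $b\neq 0$, whose singular values are $c$ and $c-b^2/4$. At large potentials the rays hardly depend on $g$. The conditions of the theorem then prescribe $c$ and $b^2$ up to a tiny error, and there is one solution for each sign of $b$.
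\end{remark}

The proof has three steps.
\begin{enumerate}
\item Write the solutions as the zeros of $m$ holomorphic equations in $m$ unknowns, with the potentials as parameters.
\item Show that the solutions stay in a compact set as the potentials vary.
\item Conclude from Rouch\'e's theorem that the number of solutions of each type is constant, and compute it for large potentials.
\end{enumerate}

For $d=1$ this is the scheme of F\"orster and Schleicher \cite{FS}. The plan of step (2) comes from Bogdanov's invariant set \cite{B1,B2}: imaginary parts are controlled by the winding of rays around finitely many earlier post-singular points, and real parts by the distance to the asymptotic value. Two things make the step short here. Winding is measured by counting the edges of a polygon, which replaces spiders and their homotopy words. A single inverse branch on a half-plane replaces the analysis of clusters in \cite{B3}. Since we estimate actual solutions only, no invariant set and no contraction are needed.

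No result of the dynamical papers above is assumed. Apart from elementary complex analysis and covering theory, we use the Measurable Riemann Mapping Theorem (only to describe the parameter space) and standard facts on zeros of holomorphic maps. Both are stated where they are applied.

\subsubsection*{Structure of the article}
Section~\ref{sec:escaping} constructs the rays. Sections~\ref{sec:setup}, \ref{sec:bound} and \ref{sec:proof} carry out steps (1), (2) and (3). Appendix~\ref{sec:app} contains two elementary lemmas about polynomials.

\section{Escaping set of functions in $\nd$}
\label{sec:escaping}

The material of this section is known \cite{SZ,RRRS,B2}. We prove what we need, keeping track of the dependence on the function.

For $g=p\circ\exp$ with $p(w)=w^d+b_{d-1}w^{d-1}+\dots+b_0$, put $\|g\|:=\sum\abs{b_k}$. The set $\SV(g)$ of singular values consists of the asymptotic value $p(0)$ and the critical values of $p$. The iterate $g^n$ is a covering over the complement of
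$$S_n=S_n(g):=\bigcup_{0\leq l<n}g^l(\SV(g)),$$
a set of at most $dn$ points.

Let $r=r(g):=2\log(1+\|g\|)+r_0$, where $r_0$ is a large constant. In this section $r_0$ and the constants in $O(\cdot)$ depend only on $d$. For $\Re z\geq r-2$ we have
\begin{equation}
\label{eqn:g}
g(z)=e^{dz}\bigl(1+O(e^{-\Re z/2})\bigr),\qquad g'(z)=de^{dz}\bigl(1+O(e^{-\Re z/2})\bigr).
\end{equation}
So $g=e^{dh}$ on this half-plane, where $h(z)-z$ and $h'(z)-1$ are $O(e^{-\Re z/2})$; in particular $h$ is injective. To the left of it, $\abs{g}<e^{d(r-1)}$ by the maximum principle for $p$. Hence the inverse branches of $g$ on $H:=\{\Re\zeta>e^{d(r-1)}\}$ are the maps $L_k(\zeta)=h^{-1}\bigl((\log\zeta+2\pi\ii k)/d\bigr)$, $k\in\mathbb{Z}$. They depend holomorphically on $g$, and
\begin{equation}
\label{eqn:L}
L_k(\zeta)=\frac{\log\zeta+2\pi\ii k}{d}+O\bigl(\abs{\zeta}^{-\frac1{2d}}\bigr),\qquad L_k'(\zeta)=\frac{1+O\bigl(\abs{\zeta}^{-\frac1{2d}}\bigr)}{d\zeta}.
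\end{equation}
In particular $\abs{L_k'}\leq1/2$, and the \emph{tract} $L_k(H)$ lies in the strip $\abs{\Im z-2\pi k/d}<\pi/d$.

Put $F(t):=e^{dt}-1$. An \emph{external address} is a sequence of integers $\s=(s_0s_1s_2\dots)$, and $\sigma$ denotes the shift. Two addresses \emph{overlap} if they have a common shift. An address is \emph{exponentially bounded} if $s_n/F^n(t)\to0$ for some $t>0$, and $t_{\s}$ is the infimum of such $t$. Since $\log F^n(t')/\log F^n(t)\to0$ for $0<t'<t$, we have
\begin{equation}
\label{eqn:sqrt}
\abs{s_n}<F^n(t)^{1/2}\quad\text{for all large $n$, if }t>t_{\s}.
\end{equation}

\begin{defn}[Rays, address, potential]
A \emph{ray tail} is a curve $\gamma:[0,\infty)\to\C$ such that each $g^n\circ\gamma$ is injective and tends to $\infty$, and $g^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. A \emph{dynamic ray} is a maximal curve $(0,\infty)\to\C$ whose restriction to every $[u,\infty)$ is a ray tail. Thus a point \emph{escapes on rays} if it has the form $z=\gamma(u)$ for a ray tail $\gamma$ and some $u>0$.

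We say that $\gamma$ and $z$ have \emph{external address} $\s$ if each $g^n\circ\gamma$ eventually stays in $L_{s_n}(H)$. The point $z$ has \emph{potential} $t$ if
$$g^n(z)-F^n(t)-2\pi\ii s_n/d\to0.$$
\end{defn}

As $g$ is bounded on left half-planes, $\Re g^n(\gamma(u))\to+\infty$ when $u\to\infty$, and also uniformly in $u$ when $n\to\infty$. So every ray tail has an address, and $g^n\circ\gamma$ lies entirely in $L_{s_n}(H)$ for large $n$. Note also that the orbit of a point with a potential determines all but finitely many entries of its address.

We call a pair $(\s,t)$ \emph{far} (for $g$) if
$$t>\max\{t_{\s},r(g)\}\quad\text{and}\quad\abs{s_n}<F^n(t)^{1/2}\ \text{ for all }n\geq1.$$
This condition is open in $(g,t)$, holds for all large $t$, and is inherited by $(\sigma\s,F(t))$ and by $(\s,t')$ with $t'>t$. If $t>t_{\s}$, then $(\sigma^n\s,F^n(t))$ is far for all large $n$.

\begin{lmm}[Rays near $\infty$]
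\label{lmm:far}
For far pairs there are points $\ray_{\s}(t)=\ray^g_{\s}(t)$, continuous in $(g,t)$ and holomorphic in $g$, such that $\ray_{\s}(t)=L_{s_0}\bigl(\ray_{\sigma\s}(F(t))\bigr)$ and
\begin{equation}
\label{eqn:ray}
\abs{\ray_{\s}(t)-t-2\pi\ii s_0/d}=O(e^{-t/2})<1.
\end{equation}
Moreover, $\Re\ray_{\s}(t)$ is strictly increasing in $t$.
\end{lmm}
\begin{proof}
Let $t_n=F^n(t)$ and $z_n=t_n+2\pi\ii s_n/d$. If $\abs{\zeta-z_{n+1}}\leq1$, then $\zeta\in H$ and $\zeta=e^{dt_n}(1+O(e^{-t_n/2}))$, so $L_{s_n}(\zeta)=z_n+O(e^{-t_n/2})$. Thus $L_{s_n}$ maps the closed unit disk around $z_{n+1}$ into the one around $z_n$, and contracts it by $1/2$. The uniform limit
$$\ray_{\s}(t):=\lim_{n\to\infty} L_{s_0}\circ\dots\circ L_{s_{n-1}}(z_n)$$
has all the stated properties except possibly the last.

For $t'>t$ let $w_n=g^n(\ray_{\s}(t'))-g^n(\ray_{\s}(t))$. By \eqref{eqn:ray}, $\arg w_n\to0$. The ratio $w_n/w_{n+1}$ is the mean of $L_{s_n}'$ over a segment on which $\Re\zeta\geq t_{n+1}-1$ and $\Im\zeta=O(t_{n+1}^{1/2})$. By \eqref{eqn:L} its argument is $O(e^{-t_n/2})$. Summing over $n$ gives $\abs{\arg w_0}<\pi/2$.
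\end{proof}

For $t>t_{\s}$, we say that $\ray_{\s}$ is \emph{unbroken at $t$} if for some $n\geq0$ the pair $(\sigma^n\s,F^n(t))$ is far and the curve $\ray_{\sigma^n\s}([F^n(t),\infty))$ avoids $S_n$. Lifting this curve by $g^n$ extends $\ray_{\s}$ to $[t,\infty)$ so that
$$g^n\circ\ray_{\s}=\ray_{\sigma^n\s}\circ F^n.$$
By uniqueness of lifts, the extension does not depend on the choice of $n$. Being unbroken is an open condition on $(g,t)$. By the implicit function theorem, $\ray^g_{\s}(t)$ remains continuous, and holomorphic in $g$. The extended curve is a ray tail and continues slightly below $t$. So $\ray_{\s}(t)$ escapes on rays with address $\s$ and potential $t$.

The next lemma is the converse. Its proof is the head-start argument of \cite{RRRS}.

\begin{lmm}[Points escaping on rays]
\label{lmm:converse}
Let $\gamma$ be a ray tail with address $\s$. Then $\s$ is exponentially bounded, $z=\gamma(1)$ has a potential $t>t_{\s}$, and
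$$g^n\bigl(\gamma([1,\infty))\bigr)=\ray_{\sigma^n\s}\bigl([F^n(t),\infty)\bigr)\quad\text{for all large }n.$$
If these curves avoid $S_n$, then $z=\ray_{\s}(t)$.
\end{lmm}
\begin{proof}
Consider only $n$ so large that $g^l\circ\gamma$ lies in $L_{s_l}(H)$ for all $l\geq n$. Let $x\neq y$ be points of $\gamma$, with orbits $x_n,y_n$, and put $\delta_n=\Re(y_n-x_n)$. The distance $\abs{y_n-x_n}$ at least doubles at each step, while $\abs{\Im(y_n-x_n)}<2\pi$. Hence $\abs{\delta_n}\to\infty$.

Write $x\prec y$ if $\delta_n>3$ for some $n$. In that case $\abs{y_{n+1}}\geq\frac12e^{\delta_n}\abs{x_{n+1}}$ by \eqref{eqn:g}, and $\abs{\Im y_{n+1}}\leq2\abs{x_{n+1}}$. Therefore
\begin{equation}
\label{eqn:head}
\Re y_{n+1}\geq\bigl(\tfrac12e^{\delta_n}-2\bigr)\abs{x_{n+1}},
\end{equation}
and $\delta_{n+1}>3$ again. So exactly one of the open conditions $x\prec y$ and $y\prec x$ holds. The set of pairs $u<u'$ is connected, and $\gamma(0)\prec\gamma(u')$ for large $u'$. It follows that $\gamma(u)\prec\gamma(u')$ whenever $u<u'$.

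Now let $x=\gamma(0)$ and $y=\gamma(u)$ with $u>0$. Since $\delta_n\to+\infty$, inequality \eqref{eqn:head} gives $\Im y_n=o(\Re y_n)$. Then by \eqref{eqn:L}
$$y_n=F^{-1}(\Re y_{n+1})+2\pi\ii s_n/d+o(1).$$
As $F^{-1}$ contracts by $1/2$ on $[1,\infty)$, the limit $t(u)=\lim F^{-n}(\Re y_n)$ exists and satisfies $\Re y_n-F^n(t(u))\to0$. So $t(u)>0$ is the potential of $y$. Moreover $s_n=o(F^n(t(u)))$, whence $t(u)\geq t_{\s}$. By the previous paragraph $t(u)$ is strictly increasing, so $t=t(1)>t_{\s}$.

Let $(\sigma^n\s,F^n(t))$ be far and $u\geq1$. The orbits of $g^n(\gamma(u))$ and $\ray_{\sigma^n\s}(F^n(t(u)))$ visit the same tracts and their distance tends to $0$. Since the $L_k$ contract, the two points are equal. Thus $g^n(\gamma([1,\infty)))$ is a connected unbounded subset of $\ray_{\sigma^n\s}([F^n(t),\infty))$ containing its initial point, so it is the whole curve. Finally, for large $u$ we can apply $L_{s_0}\circ\dots\circ L_{s_{n-1}}$ and get $\gamma(u)=\ray_{\s}(t(u))$. The last claim follows by uniqueness of lifts.
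\end{proof}

\section{Setup of the equation}
\label{sec:setup}

\subsection{The parameter space as a covering}

Number the singular values of $f_0$ so that $v_1^0$ is the asymptotic value. Let $\Conf\subset\C^m$ be the set of tuples with distinct entries. Let $X\subset\nd\times\Conf$ be the set of pairs $(g,v)$ such that $g=\varphi\circ f_0\circ\psi$ and $v_i=\varphi(v_i^0)$ for some quasiconformal $\varphi,\psi$. The following lemma is a version of the classical Lyashko--Looijenga covering; see \cite{LZ,EL}.

\begin{lmm}[Singular values as coordinates]
\label{lmm:covering}
The projection $\Pi:X\to\Conf$ is a finite covering, and on its local sections $g$ depends holomorphically on $v$. Its degree $D$ equals $1$ if and only if $m=1$.
\end{lmm}
\begin{proof}
Fibers are finite. Indeed, a polynomial with given critical values is determined up to affine precomposition by its monodromy, and only finitely many affine maps keep it monic with $p(0)=v_1$.

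We use the Measurable Riemann Mapping Theorem in the following form \cite{AB}. A compactly supported Beltrami coefficient of norm less than $1$ belongs to a unique quasiconformal $\chi:\C\to\C$ with $\chi(0)=0$ and $\chi(w)/w\to1$ at $\infty$. If the coefficient depends holomorphically on parameters, then so does each $\chi(w)$.

Fix $v\in\Conf$ and smooth bump functions $\beta_i$ with disjoint supports and $\beta_i(v_i)=1$. For $v'$ in a small neighborhood $U$ of $v$, the map $\theta(z)=z+\sum(v_i'-v_i)\beta_i(z)$ is quasiconformal and sends $v$ to $v'$. Given $(p\circ\exp,v)\in X$, let $\chi$ have the Beltrami coefficient of $\theta\circ p$. Then $\tilde p=\theta\circ p\circ\chi^{-1}$ is a monic polynomial of degree $d$. As $\chi$ lifts under $\exp$ to a quasiconformal map, $(\tilde p\circ\exp,v')\in X$. Interpolating the identity $\tilde p(\chi(w))=\theta(p(w))$ at $d+1$ fixed points $w$ shows that $\tilde p$ is holomorphic in $v'$. The same construction with $\theta^{-1}$ inverts $p\mapsto\tilde p$. Hence $\Pi^{-1}(U)$ is a disjoint union of finitely many holomorphic graphs over $U$.

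If $m=1$, then $p(w)=w^d+v_1$ by the proof of Lemma~\ref{lmm:coefficients}, so $D=1$. If $m\geq2$, then $p$ is not of this form. So $g(z)$ and $g(z+2\pi\ii/d)$ give two different points of one fiber.
\end{proof}

We regard $X$ as a complex manifold with local coordinates $v$.

\subsection{Solutions and their types}

Fix addresses $\s_i=(s_{i0}s_{i1}\dots)$ as in Theorem~\ref{thm:main}. That they are non-overlapping and non-(pre-)periodic means exactly that
\begin{equation}
\label{eqn:distinct}
\text{the addresses $\sigma^n\s_i$, for $1\leq i\leq m$ and $n\geq0$, are pairwise different.}
\end{equation}
Let $\pot:=\prod_i(t_{\s_i},\infty)$. For $(g,v)\in X$ and $T\in\pot$ write
$$a_{in}:=g^n(v_i),\qquad t_{in}:=F^n(T_i),\qquad z_{in}:=t_{in}+2\pi\ii s_{in}/d.$$
We call the index $(i,n)$ \emph{far} if $(\sigma^n\s_i,t_{in})$ is far. Let $Z\subset X\times\pot$ be the set of solutions, and $Z_T\subset X$ its fiber over $T$. Let $\Omega\subset X\times\pot$ be the open set where each $\ray_{\s_i}$ is unbroken at $T_i$. The map
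$$\Phi:\Omega\to\C^m,\qquad\Phi(g,v,T):=\bigl(v_i-\ray^g_{\s_i}(T_i)\bigr)_{i=1}^m,$$
is continuous, and holomorphic for fixed $T$.

\begin{lmm}[The equation]
\label{lmm:equation}
Suppose that $a_{in}-z_{in}\to0$ for each $i$. Then $\ray_{\sigma^n\s_i}([t_{in},\infty))$ avoids $S_n$ for every far index $(i,n)$, and so $(g,v,T)\in\Omega$. Moreover, $Z=\Phi^{-1}(0)$.
\end{lmm}
\begin{proof}
A point of $S_n$ has the form $a_{kl}$ with $l<n$. If it lay on the curve, the imaginary parts along its orbit would show that $\sigma^l\s_k$ and $\sigma^n\s_i$ eventually agree. This contradicts \eqref{eqn:distinct}. The first claim applies to every solution, so $Z\subset\Phi^{-1}(0)$ by Lemma~\ref{lmm:converse}. The opposite inclusion was noted before that lemma.
\end{proof}

For a solution, we call the curve $g^n\circ\ray_{\s_i}|_{[T_i,\infty)}$ the \emph{leg} at $a_{in}$. Its imaginary part tends to $2\pi s_{in}/d$. By \eqref{eqn:distinct}, different legs are disjoint. If $(i,n)$ is far, the leg is $\ray_{\sigma^n\s_i}([t_{in},\infty))$; it then avoids $S_n$ and has strictly increasing real part, and $\abs{a_{in}-z_{in}}<1$.

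The set $\Conf^<:=\{v:\Re v_1<\dots<\Re v_m\}$ is convex. Hence $\Pi^{-1}(\Conf^<)$ has $D$ components, each mapped homeomorphically onto $\Conf^<$. We call them \emph{sheets}.

\begin{defn}[Type]
\label{defn:type}
For $(g,v,T)\in Z$ consider the path
$$c(u):=\bigl(\ray^g_{\s_k}(T_k+ku)\bigr)_{k=1}^m,\qquad u\geq0.$$
It starts at $v$, runs in $\Conf$, and by \eqref{eqn:ray} eventually stays in $\Conf^<$. The \emph{type} of the solution is the sheet in which the lift of $c$ starting at $(g,v)$ eventually stays.
\end{defn}

The type is locally constant on $Z$. Indeed, for all nearby solutions $c$ stays in $\Conf^<$ after a common time $u_0$, and $c|_{[0,u_0]}$ varies continuously.

\section{Compactness of the set of solutions}
\label{sec:bound}

\subsection{Winding of preimages}

The next estimate is crude, but it is the same for all $g\in\nd$.

\begin{lmm}[Height of a preimage]
\label{lmm:height}
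Let $n\geq1$, and let $\gamma$ be a path such that $g^n\circ\gamma$ avoids $S_n$ and has strictly increasing real part. Then the imaginary parts of the endpoints of $\gamma$ differ by at most $\pi(8d^2n)^n$.
\end{lmm}
\begin{proof}
Say that a path has \emph{complexity at most $k$} if it meets each vertical line for at most $k$ parameter values. All homotopies below fix the endpoints.

Let $1\leq l\leq n$. Suppose that $g^l\circ\gamma$ is homotopic in $\C\setminus S_l$ to a path of complexity at most $k$; for $l=n$ this holds with $k=1$. Cut that path wherever it meets a vertical line through a point of $S_l$. There are at most $dnk+1\leq2dnk$ pieces. Apart from its endpoints, each piece lies in an open vertical strip or half-plane disjoint from $S_l$. Together with the two endpoints this region is star-shaped, so the piece can be replaced by two segments. Thus $g^l\circ\gamma$ is homotopic in $\C\setminus S_l$ to a polygon with at most $4dnk$ edges.

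Lift the homotopy by $g$. The lift avoids $S_{l-1}$, because $g(S_{l-1})\subset S_l$. By Lemma~\ref{lmm:segment}, each lifted edge has complexity at most $2d$. So $g^{l-1}\circ\gamma$ is homotopic in $\C\setminus S_{l-1}$ to a path of complexity at most $8d^2nk$.

At the last step, $l=1$, the endpoints of $\gamma$ are joined by at most $4dn(8d^2n)^{n-1}$ lifted edges. By Lemma~\ref{lmm:segment}, each changes the imaginary part by at most $\pi d$.
\end{proof}

\subsection{The a priori bound}

Here is the idea. If a post-singular point is very far from its model position $z_{in}$, it can only have gone to the left. Its image is then so close to the asymptotic value that the two share their address for too long.

\begin{prp}[Solutions stay near the model]
\label{prp:bound}
Let $\tau_i>t_{\s_i}$ and $B>0$. Then
$$\rho:=\max_{k,n}\abs{a_{kn}-z_{kn}}$$
is bounded over all solutions with $T_i\geq\tau_i$ and $\abs{T_i-T_k}\leq B$ for all $i,k$.
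\end{prp}
\begin{proof}
Suppose that $\rho\to\infty$ along a sequence of such solutions. We omit the index of the sequence, take $\rho$ large, and write $C$ for constants that do not depend on the solution. Let the maximum be attained at $(i,j)$, and put $\tau=\min\tau_k>0$.

\textbf{(1) Bound from the right.} By \eqref{eqn:sqrt}, $\abs{s_{kn}}<F^n(\tau_k)^{1/2}$ with finitely many exceptions. Hence $\abs{z_{kn}}\leq Ct_{kn}$, and $(k,n)$ is far as soon as $t_{kn}>r(g)+C$. By Lemma~\ref{lmm:coefficients}, $\|g\|\leq C(\rho+T_1)$. The index $(i,j)$ is not far, since $\rho>1$. Therefore
$$T_1\leq t_{ij}+B\leq2\log(\rho+T_1)+C.$$
This forces $T_1\leq\rho$, so $\|g\|\leq C\rho$. Consequently,
\begin{equation}
\label{eqn:threshold}
(k,n)\text{ is far whenever }t_{kn}\geq3\log\rho.
\end{equation}
In particular $t_{ij}<3\log\rho$. We claim that for all $k,n$
\begin{equation}
\label{eqn:right}
\Re a_{kn}\leq t_{kn}+C\log\rho.
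\end{equation}
This is clear if $t_{kn}\geq3\log\rho$. Otherwise $\abs{a_{k(n+1)}}\leq\rho+C\rho^{3d}$, and by \eqref{eqn:g} either $\Re a_{kn}\leq r(g)$ or $e^{d\Re a_{kn}}\leq2\abs{a_{k(n+1)}}$.

\textbf{(2) The point $a_{ij}$ lies far to the left.} Let $N$ be the least integer with $F^N(\tau)\geq\sqrt\rho$. Then $j<N$, and $(i,N)$ is far. The sequence $F^n(\tau)$ outgrows every tower of exponentials of $n$ of fixed height, so $N\leq\log\log\log\rho$. Apply Lemma~\ref{lmm:height}, with $n=N-j$, to longer and longer initial parts of the leg at $a_{ij}$. We get
$$\abs{\Im(a_{ij}-z_{ij})}\leq\pi(8d^2N)^N\leq\log\rho.$$
As $\abs{a_{ij}-z_{ij}}=\rho$, this and \eqref{eqn:right} leave only the possibility $\Re a_{ij}\leq-\rho/2$. Since $v_1=p(0)$,
$$\abs{a_{i(j+1)}-v_1}\leq(1+\|g\|)e^{-\rho/2}\leq e^{-\rho/3}.$$

\textbf{(3) Two orbits stay together.} Put $x_n=a_{i(j+1+n)}$ and $y_n=a_{1n}$, and let $I$ be the segment $[x_0,y_0]$. Let $M\leq N$ be the first time at which both $x_M$ and $y_M$ have potential at least $\sqrt\rho$. For $n<M$, one of $x_n,y_n$ has real part less than $2\sqrt\rho$, by \eqref{eqn:right}. On $\{\Re z<2\sqrt\rho+1\}$ we have $\abs{g'}\leq e^{3d\sqrt\rho}$. By induction,
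$$\operatorname{length}g^n(I)\leq\exp\bigl(-\rho/3+3dn\sqrt\rho\bigr)<1\qquad\text{for }n\leq M.$$
By \eqref{eqn:threshold}, the potentials of $x_M$ and $y_M$ therefore differ by less than $3$. Since $F'\geq1$, so do $F^{j+1}(T_i)$ and $T_1$. The function $F(t)-t$ is positive, increasing and unbounded for $t>0$, and we obtain
$$(j+1)\bigl(F(T_i)-T_i\bigr)\leq F^{j+1}(T_i)-T_i<B+3.$$
Thus $j$ and $T$ are bounded. Passing to a subsequence, we may assume that $i$ and $j$ are fixed, and that all $T_k\leq F^\kappa(\tau)$ for a fixed integer $\kappa\geq0$. It follows that $M\to\infty$.

\textbf{(4) Their addresses agree.} Let $q=M-\kappa-1$. The points of $S_q$ have potential at most $F^{M-2}(\tau)<F^{-1}(\sqrt\rho)<\log\rho$. By \eqref{eqn:right}, the half-plane $W=\{\Re z>\sqrt\rho/2\}$ is disjoint from $S_q$. So there is a branch $G$ of $g^{-q}$ on $W$ with $G(y_M)=y_{\kappa+1}$.

The half-plane $W$ contains $g^M(I)$, hence $G(x_M)=x_{\kappa+1}$. It also contains the legs at $x_M$ and $y_M$, hence $G$ maps them to the legs at $x_{\kappa+1}$ and $y_{\kappa+1}$. Let $W'\subset W$ be a half-plane far enough to the right. For $0\leq l<q$ the connected set $g^l(G(W'))$ is mapped by $g$ into $H$, so it lies in a single tract. It contains the ends of the legs at $x_{\kappa+1+l}$ and $y_{\kappa+1+l}$. Therefore
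$$s_{i(j+1+n)}=s_{1n}\qquad\text{for }\kappa<n<M.$$
Letting $M\to\infty$ gives $\sigma^{j+\kappa+2}\s_i=\sigma^{\kappa+1}\s_1$, contrary to \eqref{eqn:distinct}.
\end{proof}

\begin{prp}[Compactness]
\label{prp:proper}
The projection $Z\to\pot$ is proper.
\end{prp}
\begin{proof}
Take a sequence of solutions whose potentials converge to $T\in\pot$. By Proposition~\ref{prp:bound} and Lemma~\ref{lmm:coefficients}, a subsequence converges to some $(g,v)\in\nd\times\C^m$. For a fixed large $n$, the identities $a_{in}=\ray_{\sigma^n\s_i}(t_{in})$ pass to the limit by Lemma~\ref{lmm:far}. So in the limit we still have $a_{il}-z_{il}\to0$ as $l\to\infty$. By \eqref{eqn:distinct} the $v_i$ are distinct, and then $(g,v)\in X$ because $\Pi$ is a finite covering. By Lemma~\ref{lmm:equation} the limit lies in $\Omega$, and $\Phi$ vanishes there by continuity.
\end{proof}

\section{Proof of Classification Theorem}
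\label{sec:proof}

We use three standard facts of several complex variables \cite{Chirka}.
\begin{itemize}
\item A holomorphic function takes finitely many values on a compact analytic set.
\item An isolated zero of a holomorphic map from an open subset of $\C^m$ to $\C^m$ has a multiplicity, which is a positive integer.
\item (Rouch\'e's theorem) Let $\Psi_0,\Psi_1$ be holomorphic maps to $\C^m$ defined near a closed polydisk in $\C^m$, with $\|\Psi_1-\Psi_0\|_\infty<\|\Psi_0\|_\infty$ on its topological boundary. Then they have the same finite number of zeros inside, counted with multiplicity.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(1)} By Lemma~\ref{lmm:equation} and Proposition~\ref{prp:proper}, $Z_T$ is a compact analytic subset of $X$. The coordinates $v_i$ take finitely many values on it, so it is finite. Fix a sheet, and let $\nu(T)$ be the number of zeros of $\Phi(\cdot,T)$ of this type, counted with multiplicity. It suffices to show that $\nu\equiv1$.

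The function $\nu$ is locally constant. Indeed, surround the points of $Z_T$ by small disjoint closed polydisks. For $T'$ near $T$, these contain all of $Z_{T'}$, by Proposition~\ref{prp:proper}. The solutions in each polydisk have the type of its center, as the type is locally constant. Their total multiplicity is that of the center, by Rouch\'e's theorem. Since $\pot$ is connected, $\nu$ is constant.

To compute it, take $T_k=\lambda+3k$ with $\lambda$ large, and let $\Delta\subset\Conf^<$ be the closed unit polydisk around $z=(z_{10},\dots,z_{m0})$. By Proposition~\ref{prp:bound}, every solution satisfies $\|v-z\|_\infty\leq C$, with $C\geq1$ independent of $\lambda$. For any $(g,v)\in X$ with $\|v-z\|_\infty\leq C$, Lemma~\ref{lmm:coefficients} gives $r(g)=O(\log\lambda)$. So all pairs $(\s_k,T_k)$ are far, and \eqref{eqn:ray} yields
$$\|\Phi(g,v,T)-(v-z)\|_\infty<1.$$
Hence all solutions lie over the interior of $\Delta$. By Rouch\'e's theorem, each sheet contains exactly one of them, counted with multiplicity. Again by \eqref{eqn:ray}, its path $c$ never leaves $\Conf^<$, so its type is the sheet containing it. Thus $\nu\equiv1$.

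\textbf{(2)} Let $(g,v)$ and $(\tilde g,\tilde v)$ be solutions with $\tilde g(az+b)=ag(z)+b$. Comparing exponents in these two exponential sums gives $a=1$. The conjugacy respects asymptotic values, so $\tilde g^n(\tilde v_1)=g^n(v_1)+b$. Both orbits are $z_{1n}+o(1)$, hence $b=0$ and $\tilde g=g$. Then $\tilde v=v$ by \eqref{eqn:distinct}. The claim about $D$ is part of Lemma~\ref{lmm:covering}.

\textbf{(3)} Let the singular values $v_i$ of $g$ escape on disjoint rays; that is, the points $g^n(v_i)$ lie on different dynamic rays for different pairs $(i,n)$. By Lemma~\ref{lmm:converse}, their addresses $\s_i$ are exponentially bounded and they have potentials $T_i>t_{\s_i}$. Suppose that $\sigma^k\s_i=\sigma^l\s_j$ with $(i,k)\neq(j,l)$. By the same lemma, for large $n$ one of the two tails starting at $g^{k+n}(v_i)$ and $g^{l+n}(v_j)$ contains the other, a contradiction. So \eqref{eqn:distinct} holds, and $g$ is a solution for these data.
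\end{proof}

\begin{remark}
The proof also shows that each solution is a simple zero of $\Phi(\cdot,T)$, and that the solution of a given type depends continuously on $T$. Continuity in $T$ is studied by other means in \cite{B4}.
\end{remark}

\appendix

\section{Two lemmas on polynomials}
\label{sec:app}

The first lemma is well known; compare \cite[Appendix~A]{B2}.

\begin{lmm}[Size of the coefficients]
\label{lmm:coefficients}
There is $C=C(d)$ such that $\|g\|\leq C(1+\mu)$ for all $g\in\nd$, where $\mu=\max\{\abs{v}:v\in\SV(g)\}$.
\end{lmm}
\begin{proof}
If $\mu=0$, then all $d-1$ zeros of $p'$ are roots of $p$. So $p$ has a single root, and this root is $0$; that is, $p(w)=w^d$. Let $\lambda=\max\abs{b_k}^{1/(d-k)}$. The continuous function $\mu$ thus has a positive minimum on the compact set $\{\lambda=1\}$. Rescaling $p$ to $\lambda^{-d}p(\lambda w)$ shows that $\lambda^d\leq C\mu$ in general. Finally, $\abs{b_k}\leq1+\lambda^d$.
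\end{proof}

\begin{lmm}[Preimage of a segment]
\label{lmm:segment}
Let $g\in\nd$, and let $\eta:[0,1]\to\C$ be a path with $g(\eta(u))=\alpha+\beta u$, where $\beta\neq0$. Then $\eta$ meets each vertical line at most $2d$ times, and the range of $\Im\eta$ has length at most $\pi d$.
\end{lmm}
\begin{proof}
The path $e^{\eta}$ is injective and lies in the zero set of $Q(w)=\Im\bigl((p(w)-\alpha)/\beta\bigr)$. On a circle centered at $0$, the function $Q$ is a trigonometric polynomial of degree exactly $d$, so it has at most $2d$ zeros. This proves the first claim.

On all but finitely many lines through $0$, the function $Q$ is a polynomial of degree exactly $d$. So for all but countably many $\vartheta$, the function $\Im\eta$ takes values in $\vartheta+\pi\mathbb{Z}$ at most $d$ times. If its range were longer than $\pi d$, it would contain all of $\vartheta,\vartheta+\pi,\dots,\vartheta+d\pi$ for a whole interval of $\vartheta$.
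\end{proof}

\end{document}
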